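# A short proof of quantitative homogenization for the non-gradient exclusion process

Claude

*Autonomous unpublished manuscript*

**Abstract.** Funaki, Gu and Wang proved that the variational formula for the conductivity of a non-gradient exclusion process is attained, up to an error $CL^{-\gamma}$ and for all densities at once, by a single function of the configuration in a box of side $L$. We give a short, self-contained proof. Truncating Walsh expansions by diameter shows that each multiplication of the scale by six removes a fixed fraction of the error. A convexity inequality then transfers this rate to the resolvent of the current, which does not depend on the density. The exponent is explicit and independent of the range of the rates, and the error carries an additional factor $\rho(1-\rho)$.

## 1. Introduction

### Setting

Let $d\ge1$. Write $\mathcal F$ for the real local functions on $\{0,1\}^{\mathbb Z^d}$, and $\mathcal F(\Lambda)$ for those depending only on the sites in $\Lambda$. Put
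$$B_n=\{-n,\dots,n\}^d,\qquad \Lambda_L=(-L/2,L/2)^d\cap\mathbb Z^d .$$
A bond $b$ is an unordered pair of nearest neighbours, and $\eta^b$ is the configuration $\eta$ with the values at the two ends of $b$ exchanged. Set
$$\pi_bf(\eta)=f(\eta^b)-f(\eta),\qquad(\tau_y\eta)_x=\eta_{x+y},\qquad\tau_yf=f\circ\tau_y.$$
Expectation under the Bernoulli product measure of density $\rho$ is denoted by $\langle\cdot\rangle_\rho$, and $\chi(\rho)=\rho(1-\rho)$.

The generator is $\mathcal L=\sum_bc_b\pi_b$. As in [FGW, Hypothesis 1.1], we assume that for some $\lambda\ge1$ and some integer $r\ge1$:

* $1\le c_b\le\lambda$ and $c_{b+y}=\tau_yc_b$;
* for $x\in b$, the rate $c_b$ depends only on the sites in $(x+B_r)\setminus b$.

Let $b_i=\{0,e_i\}$ and $c_i=c_{b_i}$. For $f\in\mathcal F$ define
$$\nabla_if=\sum_{y\in\mathbb Z^d}\pi_{b_i}\tau_yf .$$
The sum has finitely many nonzero terms, and $f\in\mathcal F(B_n)$ implies $\nabla_if\in\mathcal F(B_{2n+1})$. For $F\in\mathcal F^d$, the symmetric matrices $\mathbf c(\rho;F)$ and $\mathbf c(\rho)$ are defined by
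$$\xi\cdot\mathbf c(\rho;F)\xi=\sum_{i=1}^d\Big\langle c_i\big(\xi_i(\eta_0-\eta_{e_i})+\nabla_i(\xi\cdot F)\big)^2\Big\rangle_\rho,\qquad
\xi\cdot\mathbf c(\rho)\xi=\inf_{F\in\mathcal F^d}\xi\cdot\mathbf c(\rho;F)\xi .$$
This is the definition in [FGW], with the equal contributions of $e_i$ and $-e_i$ combined. The matrix $\mathbf c(\rho)$ is the conductivity, and $\mathbf c(\rho)/2\chi(\rho)$ is the diffusion matrix. Let
$$R(\rho;F)=\mathbf c(\rho;F)-\mathbf c(\rho),$$
and let $|R|$ denote its Hilbert–Schmidt norm.

### Previous results

Funaki, Uchiyama and Yau [FUY, Lemma 2.1] proved that $\inf_F\sup_\rho|R(\rho;F)|=0$. The main theorem of Funaki, Gu and Wang [FGW, Theorem 1.3] gives a rate: there are $\gamma>0$ and $C<\infty$, depending on $d,\lambda,r$, such that
$$\inf_{F\in\mathcal F(\Lambda_L)^d}\ \sup_{\rho\in[0,1]}|R(\rho;F)|\le CL^{-\gamma}.\tag{1}$$

Their proof follows the renormalization method of Armstrong, Kuusi, Mourrat and Smart (see [AKM]), which Giunti, Gu and Mourrat [GGM] had adapted to particles without exclusion. It uses two dual subadditive quantities, a modified Caccioppoli inequality, a lifting to independent particles, a weighted multiscale Poincaré inequality and a mixing-time bound. Uniformity in $\rho$ requires a further construction, based on regularity in the density and the equivalence of ensembles. Later work on the model [GY, GZ] builds on the estimates of [FGW], and I know of no other proof of (1).

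### The result

Let $J=\big(c_i(\eta_0-\eta_{e_i})\big)_{i\le d}$ be the current, and let $\mathcal L_n=\sum_{b\subset B_n}c_b\pi_b$. The latter is the generator of a Markov chain on the finite set $\{0,1\}^{B_{n+r}}$. For $L\ge4r+4$, let $n$ be the largest integer with $n+r<L/2$, so that $n\ge L/4$, and define
$$F_L=\big(n^{-1/2}-\mathcal L_n\big)^{-1}J\ \in\ \mathcal F(\Lambda_L)^d .\tag{2}$$
For $0<L<4r+4$ put $F_L=0$.

**Theorem.** *Let $K=d\,3^{d+5}$ and $\gamma=1/(20K\lambda)$. There is $C=C(d,\lambda,r)$ such that, for all $L>0$ and $\rho\in[0,1]$,*
$$|R(\rho;F_L)|\le C\chi(\rho)L^{-\gamma}\qquad\text{and}\qquad\|F_L\|_\infty\le CL^{1/2}.$$

This contains (1). The main novelty is the proof, which uses none of the tools listed above. Its only analytic input is the classical spectral gap of the constant-rate exclusion process, and we include a proof of that too. The statement also improves on (1) in three ways:

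* The exponent is explicit and does not depend on $r$. I have not tried to optimize it.
* The factor $\chi(\rho)$ gives the same rate for the diffusion matrix, uniformly in $\rho\in(0,1)$.
* The corrector is given by the formula (2), and its supremum norm is $O(L^{1/2})$. The bound in [FGW, Proposition 7.1] is $O(L^2\log L)$.

In [FGW], finite-volume conductivities serve as intermediate steps towards (1), and these results are then applied to the hydrodynamic limit. We bypass the intermediate steps and do not revisit the application.

### The idea and its sources

Suppose that a trial function $\phi$ has range $n$, and that adding some local $g$ of much larger range lowers its energy. The first variation of the energy at $\phi$ sees $\nabla g$ only through functions of range $3n$. We replace $g$ by a function $g'$ of range $6n$ with the same first variation and with $\|\nabla g'\|^2\le K\|\nabla g\|^2$. A small multiple of $g'$ then achieves a fixed fraction of the gain of $g$. Iterating gives a power law.

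This is a variational form of Widman's hole-filling argument [W], close to the energy contraction for adaptive finite elements [D]. In [GGM, FGW], hole-filling is used for the Caccioppoli inequality; here it yields the rate directly. Walsh expansions are a standard tool for diffusion coefficients [LOV, B]. Subtracting a conserved quantity and bounding a cutoff error by the spectral gap is an idea from Varadhan's analysis of closed forms [V]. Resolvent approximation of correctors is classical [KV], and a quantitative Green–Kubo formula for a continuum model appears in [GMN].

## 2. Preliminaries

Throughout, $C$ denotes a positive constant depending only on $d,\lambda,r$.

### Reduction to a scalar problem

If $\rho\in\{0,1\}$, the configuration is almost surely constant, so $\mathbf c(\rho;F)=0$ for every $F$. We therefore fix $\rho\in(0,1)$ and drop it from the notation. For $v,v'\in\mathcal F^d$ set
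$$\|v\|^2=\sum_i\langle v_i^2\rangle,\qquad(v,v')_c=\sum_i\langle c_iv_iv_i'\rangle,\qquad\|v\|_c^2=(v,v)_c .$$
Then $\|v\|^2\le\|v\|_c^2\le\lambda\|v\|^2$. Fix $\xi\in\{e_1,\dots,e_d\}$ and put
$$\omega_i=\xi_i(\eta_0-\eta_{e_i}),\qquad E(f)=\|\omega+\nabla f\|_c^2,\qquad E_*=\inf_{f\in\mathcal F}E(f).$$
Thus $\xi\cdot R(\rho;F)\xi=E(\xi\cdot F)-E_*$. Since $R$ is positive semidefinite, $|R|\le\operatorname{tr}R$. For the first bound of the Theorem it therefore suffices to prove
$$E(\xi\cdot F_L)-E_*\le C\chi L^{-\gamma}.\tag{3}$$
For $L<4r+4$ this follows from $0\le E_*\le E(0)\le2\lambda\chi$.

### Walsh expansion

For finite $A\subset\mathbb Z^d$ let
$$\psi_A=\prod_{x\in A}\frac{\eta_x-\rho}{\sqrt\chi},\qquad \hat f(A)=\langle f\psi_A\rangle .$$
For finite $\Lambda$, the functions $\psi_A$ with $A\subset\Lambda$ form an orthonormal basis of $\mathcal F(\Lambda)$. Let $A^b$ be the image of $A$ under the transposition of the ends of $b$. Then $\tau_y\psi_A=\psi_{A+y}$ and $\pi_b\psi_A=\psi_{A^b}-\psi_A$. For a function $u$ of sets we also write $\pi_bu(A)=u(A^b)-u(A)$.

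A *shape* $[A]$ is the class of a nonempty finite set $A$ modulo translation. In the sums $\sum_A$ and $\sum_{[A]}$ below, $A$ is nonempty and finite. For $f\in\mathcal F$, define a finitely supported function on shapes by
$$\bar f(A)=\sum_{y\in\mathbb Z^d}\hat f(A+y).$$
The rules for $\tau_y\psi_A$ and $\pi_b\psi_A$ give
$$\nabla_if=\sum_A\pi_{b_i}\bar f(A)\,\psi_A,\qquad \|\nabla f\|^2=\sum_i\sum_A\big(\pi_{b_i}\bar f(A)\big)^2.\tag{4}$$
They also give the second equality in
$$\langle\!\langle f,g\rangle\!\rangle:=\sum_y\operatorname{Cov}(f,\tau_yg)=\sum_{[A]}\bar f(A)\bar g(A).\tag{5}$$
This form is positive semidefinite and is unchanged when either argument is translated. We write $\|f\|_0^2=\langle\!\langle f,f\rangle\!\rangle$.

### The spectral gap

The next lemma is classical [DS, Q].

**Lemma 1.** *Let $Q$ be a cube with $s^d$ sites. Let $v$ be a function on the $k$-element subsets of $Q$, with average $a$. Then*
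$$\sum_{A\subset Q,\,|A|=k}(v(A)-a)^2\le2ds^2\sum_{b\subset Q}\ \sum_{A\subset Q,\,|A|=k}(\pi_bv(A))^2 .$$

*Proof.* Put $N=s^d$. Let $H_k$ be the space of functions on $k$-element subsets of $Q$, with the $\ell^2$ norm $|\cdot|_2$. Define $\pi_{xy}$ for all pairs of distinct sites in the same way as for bonds, and let $\Delta=-\sum_{\{x,y\}\subset Q}\pi_{xy}$. This operator is symmetric, and its quadratic form is $\frac12\sum_{\{x,y\}}|\pi_{xy}v|_2^2$. Its kernel in $H_k$ consists of the constants.

For $1\le k\le N$ define $U:H_k\to H_{k-1}$ by $Uv(A)=\sum_{y\in Q\setminus A}v(A\cup\{y\})$. It commutes with permutations of $Q$, hence with $\Delta$. Expanding $U^*Uv(A)=\sum_{x\in A}Uv(A\setminus\{x\})$ gives
$$\Delta=k(N-k+1)-U^*U\quad\text{on }H_k .$$
If $v\in H_k$ is an eigenfunction of $\Delta$ with eigenvalue $\mu$, then either $Uv=0$ and $\mu=k(N-k+1)\ge N$, or $\mu$ is an eigenvalue on $H_{k-1}$. Since $\Delta=0$ on $H_0$, induction shows that every nonzero eigenvalue is at least $N$. Hence every $v\in H_k$ with average $a$ satisfies
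$$|v-a|_2^2\le\frac1{2N}\sum_{\{x,y\}}|\pi_{xy}v|_2^2 .$$

Join $x$ to $y$ by the path that adjusts the coordinates in order. Its length is at most $ds$. The transposition of $x$ and $y$ is a product of the transpositions along this path, each used at most twice. Permutations act isometrically, so the triangle and Cauchy–Schwarz inequalities give
$$|\pi_{xy}v|_2^2\le4ds\sum_{b\in\text{path}}|\pi_bv|_2^2.$$
Each bond lies on at most $s^{d+1}$ of these paths, and the lemma follows. ∎

## 3. Truncation by diameter

**Lemma 2.** *For every $g\in\mathcal F$ and every integer $\ell\ge1$, there is $g'\in\mathcal F(B_{2\ell})$ such that*

1. $\langle v\,\nabla_ig'\rangle=\langle v\,\nabla_ig\rangle$ *for all $v\in\mathcal F(B_\ell)$ and all $i$;*
2. $\|g'\|_0^2\le K\ell^2\|\nabla g\|^2$;
3. $\|\nabla g'\|^2\le K\|\nabla g\|^2$.

*Proof.* Diameters are taken in the maximum norm. Put $m=2\ell$, and let $Q$ be a cube with $(3m)^d$ sites. For $1\le k\le|Q|$, let $a_k$ be the average of $\bar g$ over the $k$-element subsets of $Q$. For larger $k$ put $a_k=0$. Define two functions on shapes:
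$$u(A)=\bar g(A)-a_{|A|},\qquad\theta(A)=\min\Big\{1,\Big(2-\frac{\operatorname{diam}A}{m}\Big)_+\Big\}.$$
Since $|A^b|=|A|$, we have $\pi_bu=\pi_b\bar g$.

Every shape with $\theta\ne0$ has diameter less than $4\ell$, so it has a representative inside $B_{2\ell}$. Choose one representative for each such shape, and let $g'$ be the sum of $\theta(A)u(A)\psi_A$ over these representatives. Then $g'\in\mathcal F(B_{2\ell})$ and $\overline{g'}=\theta u$.

*Proof of 1.* If $\emptyset\neq A\subset B_\ell$, then also $A^{b_i}\subset B_\ell$, so $\theta(A)=\theta(A^{b_i})=1$. By (4), $\nabla_ig'$ and $\nabla_ig$ have the same coefficient on $\psi_A$. Both have mean zero, and 1 follows.

*Proof of 2.* Every shape of diameter at most $2m$ has at least $m^d$ representatives inside $Q$. Apply Lemma 1 to $\bar g$ and sum over $k$:
$$S:=\sum_{[A]:\,\operatorname{diam}A\le2m}u(A)^2\le\frac{2d(3m)^2}{m^d}\sum_{b\subset Q}\sum_A(\pi_b\bar g(A))^2 .$$
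The inner sum depends only on the direction of $b$, and $Q$ contains at most $(3m)^d$ bonds in each direction. By (4),
$$S\le2d\,3^{d+2}m^2\|\nabla g\|^2 .\tag{6}$$
Since $\|g'\|_0^2\le S$ by (5), this proves 2.

*Proof of 3.* The key observation is that, however many points $A$ has,
$$\text{at most two bonds $b$ satisfy }\operatorname{diam}A^b<\operatorname{diam}A.\tag{7}$$
To see this, fix a coordinate $i$ in which the width of $A$ equals $\operatorname{diam}A$. An exchange moves at most one point, by one step. To reduce that width, it must either move the unique point with largest $i$-th coordinate by $-e_i$, or move the unique point with smallest $i$-th coordinate by $e_i$.

Now define
$$W(A,b)=u(A)^2\,\mathbf 1\{\operatorname{diam}A^b<\operatorname{diam}A\le2m\}.$$
We claim that for all $A$ and $b$,
$$\big(\pi_b(\theta u)(A)\big)^2\le2\big(\pi_b\bar g(A)\big)^2+\frac2{m^2}\big(W(A,b)+W(A^b,b)\big).\tag{8}$$
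Both sides are symmetric in $A$ and $A^b$, so we may assume $\operatorname{diam}A^b\le\operatorname{diam}A$. Write
$$\pi_b(\theta u)(A)=\theta(A^b)\,\pi_b\bar g(A)+u(A)\,\pi_b\theta(A).$$
The two diameters differ by at most one. Hence $|\pi_b\theta(A)|\le1/m$, and $\pi_b\theta(A)=0$ unless $\operatorname{diam}A^b<\operatorname{diam}A\le2m$. This proves (8).

Sum (8) over all $A$ and over $b\in\{b_1,\dots,b_d\}$. The two terms in $W$ contribute equally, because $A\mapsto A^b$ is a bijection. Moreover,
$$\sum_i\sum_AW(A,b_i)=\sum_{[A]}\sum_bW(A,b)\le2S .$$
The equality holds because both sides count each translation class of pairs $(A,b)$ exactly once. The inequality follows from (7). By (4) and (6),
$$\|\nabla g'\|^2\le2\|\nabla g\|^2+8m^{-2}S\le\big(2+16d\,3^{d+2}\big)\|\nabla g\|^2\le K\|\nabla g\|^2 .\qquad∎$$

## 4. The rate at a fixed density

**Proposition 3.** *Let $\alpha=1/(4K\lambda)$. For every real $\ell\ge1$ there is $\phi\in\mathcal F$, which may depend on $\rho$, such that*
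$$E(\phi)-E_*\le C\chi\ell^{-\alpha},\qquad\|\phi\|_0^2\le C\chi\ell^2 .$$

*Proof.* Put $\delta=1/(K\lambda)$ and $n_p=6^pr$. We construct functions $\phi_p\in\mathcal F(B_{n_p})$, starting from $\phi_0=0$.

Given $\phi_p$, the definition of $E_*$ provides $g\in\mathcal F$ with
$$E(\phi_p+g)-E_*\le\tfrac12\big(E(\phi_p)-E_*\big).$$
(Take $g=0$ if $E(\phi_p)=E_*$.) Apply Lemma 2 to $g$ at scale $3n_p$, and set
$$\phi_{p+1}=\phi_p+\delta g'\in\mathcal F(B_{6n_p}).$$

Each $c_i(\omega_i+\nabla_i\phi_p)$ belongs to $\mathcal F(B_{3n_p})$. Parts 1 and 3 of Lemma 2 therefore give
$$(\omega+\nabla\phi_p,\nabla g')_c=(\omega+\nabla\phi_p,\nabla g)_c,\qquad\delta\|\nabla g'\|_c^2\le\|\nabla g\|_c^2 .$$
Expanding the square, we obtain
$$\begin{aligned}E(\phi_{p+1})&\le E(\phi_p)+2\delta(\omega+\nabla\phi_p,\nabla g)_c+\delta\|\nabla g\|_c^2\\&=(1-\delta)E(\phi_p)+\delta E(\phi_p+g).\end{aligned}$$
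Thus $E(\phi_{p+1})-E_*\le(1-\delta/2)(E(\phi_p)-E_*)$. Since $\log6<2$, it follows that
$$E(\phi_p)-E_*\le2\lambda\chi\,e^{-\delta p/2}\le2\lambda\chi\,6^{-\alpha p}.$$

At each step $E(\phi_p+g)\le E(\phi_p)\le E(0)$. The triangle inequality gives $\|\nabla g\|\le2E(0)^{1/2}\le C\sqrt\chi$. By part 2 of Lemma 2, $\|\phi_{p+1}-\phi_p\|_0\le C6^p\sqrt\chi$, and summing gives $\|\phi_p\|_0\le C6^p\sqrt\chi$.

Take $\phi=\phi_p$, where $6^p\le\ell<6^{p+1}$. ∎

## 5. One function for all densities

Let $L\ge4r+4$, let $n$ be as in (2), and put
$$\varepsilon=n^{-1/2},\qquad j=\xi\cdot J=\sum_ic_i\omega_i,\qquad f=\xi\cdot F_L=\int_0^\infty e^{-\varepsilon t}e^{t\mathcal L_n}j\,dt .$$
We have $j\in\mathcal F(B_r)$ and $|j|\le\lambda$. Hence $\|f\|_\infty\le\lambda\sqrt n$, which gives the second bound of the Theorem. The equation $(\varepsilon-\mathcal L_n)f=j$ can be written
$$j+\mathcal Lf=\varepsilon f+w,\qquad w:=\sum_{b\not\subset B_n}c_b\pi_bf .\tag{9}$$
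The boundary term $w$ is negligible, by the usual finite-speed estimate from the graphical construction [H].

**Lemma 4.** $\|w\|_0^2\le C\chi/n$.

*Proof.* Give each bond $b'\subset B_n$ an independent Poisson clock of rate $\lambda$, with independent marks uniform on $[0,\lambda]$. When the clock rings, exchange the values across $b'$ if the mark is at most the current value of $c_{b'}$. This constructs the chain generated by $\mathcal L_n$ from all initial configurations at once.

Fix $b\not\subset B_n$ and run two copies, from $\eta$ and from $\eta^b$. Initially they agree on $B_{n-1}$. Let $T(x)$ be the first time they differ at $x$. If $x\in B_{n-1}$ and $T(x)<\infty$, then a bond containing $x$ rings at time $T(x)$. Moreover, some $x'\in x+B_r$ has $T(x')<T(x)$, since otherwise both copies would update $x$ in the same way.

Put $q=\lfloor(n-1)/r\rfloor$, and let $P(t)$ be the probability that $j$ takes different values on the two copies at time $t$. On this event there are sites $x_1,\dots,x_q$ with
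$$x_1\in B_r,\qquad x_{k+1}\in x_k+B_r,\qquad t\ge T(x_1)>\dots>T(x_q)>0,$$
such that a bond containing $x_k$ rings at time $T(x_k)$. There are at most $(2d|B_r|)^q$ choices of sites and bonds. For each choice, the expected number of decreasing sequences of ring times in $(0,t]$ is $(\lambda t)^q/q!$. With $M=2d\lambda|B_r|$, we get
$$P(t)\le\frac{(Mt)^q}{q!}\le e^{eMt-q}.$$

Let $\beta=\varepsilon/(2eM)\le1$. Since $P(t)\le1$, we have $P(t)\le P(t)^\beta\le e^{\varepsilon t/2-\beta q}$. Therefore
$$|\pi_bf(\eta)|\le2\lambda\int_0^\infty e^{-\varepsilon t}P(t)\,dt\le\frac{4\lambda}{\varepsilon}e^{-\beta q}\le C\sqrt n\,e^{-\sqrt n/C}.$$
Only bonds meeting $B_{n+r}$ contribute to $w$. Hence $w\in\mathcal F(B_{n+2r})$ and $\|w\|_\infty\le Cn^{d+1/2}e^{-\sqrt n/C}$.

Two independent Bernoulli configurations differ on $B_{n+2r}$ with probability at most $2\chi|B_{n+2r}|$. Thus $\operatorname{Var}(w)\le C\chi n^d\|w\|_\infty^2$. At most $Cn^d$ of the covariances $\operatorname{Cov}(w,\tau_yw)$ are nonzero, and each is at most $\operatorname{Var}(w)$. So
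$$\|w\|_0^2\le C\chi\,n^{4d+1}e^{-\sqrt n/C}\le C\chi/n.\qquad∎$$

**Proof of the Theorem.** We first record an integration by parts formula. For every $h\in\mathcal F$,
$$(\omega+\nabla f,\nabla h)_c=-2\langle\!\langle j+\mathcal Lf,h\rangle\!\rangle.\tag{10}$$
Indeed, $\sigma_i=c_i(\omega_i+\nabla_if)$ changes sign under the measure-preserving map $\eta\mapsto\eta^{b_i}$. Hence $\langle\sigma_i\rangle=0$ and
$$\langle\sigma_i\,\pi_{b_i}\tau_yh\rangle=-2\operatorname{Cov}(\sigma_i,\tau_yh).$$
Summing over $i$ and $y$ shows that the left side of (10) equals $-2\langle\!\langle\sum_i\sigma_i,h\rangle\!\rangle$. Finally,
$$\sum_i\sigma_i=j+\sum_{i,y}\tau_y\big(c_{b_i-y}\,\pi_{b_i-y}f\big)$$
is a finite sum that differs from $j+\mathcal Lf$ only by translations of its terms. This proves (10).

Now take $\phi$ from Proposition 3 with $\ell=n^{1/5}$, and set $h=\phi-f$. By convexity, followed by (10) and (9),
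$$\begin{aligned}
E(f)-E(\phi)&\le-2(\omega+\nabla f,\nabla h)_c\\
&=4\langle\!\langle\varepsilon f+w,h\rangle\!\rangle\\
&=4\langle\!\langle\varepsilon\phi+w,h\rangle\!\rangle-4\varepsilon\|h\|_0^2\\
&\le\varepsilon^{-1}\|\varepsilon\phi+w\|_0^2\\
&\le2\varepsilon\|\phi\|_0^2+2\varepsilon^{-1}\|w\|_0^2 .
\end{aligned}$$
Proposition 3 and Lemma 4 give
$$E(f)-E_*\le C\chi\big(n^{-\alpha/5}+n^{-1/10}+n^{-1/2}\big)\le C\chi L^{-\gamma},$$
because $\gamma=\alpha/5\le1/10$ and $n\ge L/4$. This is (3). The comparison function $\phi$ depends on $\rho$, but $F_L$, $C$ and $\gamma$ do not, so the bound holds for all densities at once. ∎
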